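# An imaginary vector potential measures the avalanche length itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Brien and Refael (arXiv:2304.14449) proposed that an imaginary vector potential $g$ delocalizes a ring of l-bits coupled to a thermal grain through an avalanche. They placed the real–complex transition at $g_c=1/\lambda-\tfrac12\log2$, where $\lambda$ is the decay length of the couplings. We determine the transition in their model rigorously and find that the entropic shift is absent. For a generic bath, any coupling strength and any $\lambda$, imaginary energies of fixed size first appear at $g_c=1/\lambda-(\log L)/L+O(1/L)$. For $\lambda<1/\log 2$ and strong disorder we prove more: with high probability, at any given $g<1/\lambda$ the entire many-body spectrum is exactly real and every eigenstate is localized. The threshold formula extends to arbitrary positive couplings and to interacting l-bits. It gives the distribution of $g_c$ for random couplings without fitting parameters.

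## I. Introduction

A particle on a disordered ring responds to an imaginary vector potential, or tilt, in a simple way. Its energy stays real until the tilt reaches the inverse localization length [1]. This has been proved [2,3], and it makes the critical tilt $g_c$ a natural probe of localization.

Interacting rings show a similar real–complex transition in numerical studies [4], but it is less clear which length it measures. Heußen, White and Refael [5] argued that $g_c$ is an inverse decay length reduced by the entropy density. O'Brien and Refael [6] made this quantitative using the avalanche picture [7,8], in which a thermal grain couples to the l-bit at distance $j$ with amplitude $e^{-j/\lambda}$. They inserted the tilted amplitude $e^{-j/\lambda+jg}$ into the avalanche criterion and obtained

$$g_c=\frac1\lambda-\frac{\log2}{2}.\tag{1}$$

They tested Eq. (1) on a model with up to nine l-bits, and derived a distribution of $g_c$ from its random-coupling version.

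Later work has not settled the matter. Steady currents can survive where the spectrum suggests localization [9], and the stability of non-Hermitian many-body localization is regarded as open [10]. A renormalization-group solution exists for the low energies of a random-bond chain [11]. The closest rigorous results are Hermitian. De Roeck and Hannani [12] proved localization in the one-sided avalanche model for $e^{-1/\lambda}<1/8$. Localization in spin chains has been proved under an assumption on level attraction [13,14]. We know of no earlier proof locating the real–complex transition of the avalanche model.

Here we locate it, and Eq. (1) turns out to be incorrect. The tilt enhances hopping in one direction and suppresses it in the other, and the two factors cancel unless a particle goes around the ring. The transition is at $g=1/\lambda$, so the length $\xi=1/g_c$ is $\lambda$ itself.

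Section II defines the model and a convenient gauge. Section III locates the transition, and Sec. IV derives the distribution of $g_c$. The appendices prove that the spectrum is exactly real below the transition.

## II. Non-Hermitian Avalanche Model

### A. Hamiltonian

A bath of $L_b\ge2$ fermionic modes and $L$ l-bits $c_1,\dots,c_L$ form a ring. The bath modes adjacent to $c_1$ and $c_L$ are $b$ and $b'$. With $M=L+1$ and $g\ge0$,

$$
\begin{aligned}
H(g)=H_B+H_{\rm lb}&+\sum_{j=1}^L x_j\big(e^{jg}b^\dagger c_j+e^{-jg}c_j^\dagger b\big)\\
&+\sum_{j=1}^L y_j\big(e^{(M-j)g}c_j^\dagger b'+e^{-(M-j)g}b'^\dagger c_j\big).
\end{aligned}\tag{2}
$$

The bath Hamiltonian $H_B$ is real symmetric and conserves particle number. The term $H_{\rm lb}$ is a real function of the occupations $n_j$, and $x_j,y_j>0$.

In Ref. [6], $H_B$ is a GOE matrix restricted to sectors of fixed particle number, and

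$$H_{\rm lb}=\sum_ju_jn_j,\qquad x_j=\mathcal Ge^{-j/\lambda},\qquad y_j=\mathcal Ge^{-(M-j)/\lambda},\tag{3}$$

with $u_j$ independent and uniform on $[-w,w]$.

The transition will be controlled by the amplitudes for going once around the ring,

$$\theta_j(g)=x_jy_je^{Mg},\qquad \Theta(g)=\sum_j\theta_j(g)=Ze^{Mg},\qquad Z=\sum_jx_jy_j.\tag{4}$$

Three further quantities affect only constants.

* Let $\Sigma^2=\sum_j(x_j^2+y_j^2)$. For Eq. (3) it is bounded uniformly in $L$.
* For general $H_{\rm lb}$, let $w$ bound $\|[H_{\rm lb},\sum_jf_jc_j]\|$ for all real unit vectors $f$. For Eq. (3) the disorder width is such a bound. It remains uniform in $L$ if bounded finite-range interactions are added. Indeed, $O=\sum_jf_j[H_{\rm lb},c_j]$ satisfies $\|O\|^2\le\|\{O^\dagger,O\}\|$, and terms at distant sites anticommute.
* Let $Q=b^\dagger b-b'^\dagger b'$. The part of $H_B$ that lowers $Q$ by two has the form $T\,b'^\dagger b$, where $T$ acts on the other bath modes and conserves their particle number.

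For a GOE bath, $T$ is invertible and $H_B$ has simple spectrum almost surely.

### B. Gauge freedom

Conjugation by $\mathcal R=\prod_jr_j^{n_j}$ sends $c_j^\dagger\to r_jc_j^\dagger$ and $c_j\to c_j/r_j$. It leaves $H_B$, $H_{\rm lb}$ and the spectrum unchanged. This is the imaginary gauge transformation of Ref. [1]. We choose it separately for each l-bit.

Pick numbers $\zeta_j\ge\sqrt{\theta_j(g)}$ and set $m_j=\max(x_j,y_j,\zeta_j)$. Take $r_j=x_je^{jg}/m_j$ if $x_j\ge y_j$, and $r_j=m_je^{-(M-j)g}/y_j$ otherwise. Dropping the index $j$, the couplings in $\tilde H=\mathcal RH\mathcal R^{-1}$ are:

| | $c^\dagger b$ | $b^\dagger c$ | $c^\dagger b'$ | $b'^\dagger c$ |
|---|---|---|---|---|
| $x\ge y$ | $x^2/m$ | $m$ | $\theta/m$ | $m(y/x)e^{-Mg}$ |
| $x<y$ | $m(x/y)e^{-Mg}$ | $\theta/m$ | $m$ | $y^2/m$ |

Call an l-bit *near* if $m_j>\zeta_j$, and *far* otherwise.

**Lemma 1.** In this gauge,

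$$\tilde H=H_B+H_{\rm lb}+V_{\rm near}+\sum_j\big(p_jc_j^\dagger b+q_jb^\dagger c_j+p_j'c_j^\dagger b'+q_j'b'^\dagger c_j\big),\tag{5}$$

with $p_j,q_j,p_j',q_j'\in[0,\zeta_j]$. The operator $V_{\rm near}$ is Hermitian, and is independent of $g$ when the $\zeta_j$ are held fixed.

*Proof.* For a far l-bit, $m=\zeta$ and all four entries are at most $\zeta$. For a near l-bit with $x\ge y$, the entries are $(x,\,x,\,\theta/x,\,ye^{-Mg})$. The first two go into $V_{\rm near}$, and $ye^{-Mg}\le\theta/x<\zeta$. The case $x<y$ is symmetric. ∎

The enhanced amplitudes $e^{-j/\lambda+jg}$ that lead to Eq. (1) are absent from Eq. (5). They depend on the gauge, so they cannot by themselves determine the spectrum.

## III. Location of the Real–Complex Transition

### A. Size of the imaginary parts

Our first result requires no assumption of strong disorder or weak coupling.

**Theorem 1.**

(a) Every eigenvalue of $H(g)$ satisfies $|\mathrm{Im}\,E|\le\Theta(g)^{1/2}$.

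(b) Suppose $T$ is invertible. There are constants $c,\Theta_0>0$, depending only on $H_B$ and on upper bounds for $w$ and $\Sigma$, with the following property. If $\Theta(g)\ge\Theta_0$, at least half of all eigenvalues satisfy $|\mathrm{Im}\,E|>c\,\Theta(g)^{1/3}$. At half filling the fraction is at least $\frac12-o(1)$ as $L\to\infty$.

*Proof of (a).* Use Lemma 1 with $\zeta_j=\sqrt{\theta_j}$. For a real vector $f$, the operator $\sum_jf_j(c_j^\dagger b-b^\dagger c_j)$ has norm $\|f\|_2$, since it involves only one normalized combination of the $c_j$. Therefore

$$\|\tilde H-\tilde H^\dagger\|\le\|p-q\|_2+\|p'-q'\|_2\le2\,\Theta^{1/2}.$$

Taking the expectation of $\tilde H-\tilde H^\dagger$ in a normalized eigenvector gives (a). This last step is Bendixson's inequality [15].

*Proof of (b).* Keep the same gauge. The entries for a far l-bit are now $(x^2/\zeta,\,\zeta,\,\zeta,\,y^2/\zeta)$. A near l-bit has $\theta_j<\max(x_j,y_j)^2$, so

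$$\Theta':=\sum_{j\ \rm far}\theta_j\ge\Theta-\Sigma^2.$$

Assume $\Theta\ge2\Sigma^2$, and define the normalized mode $a=\Theta'^{-1/2}\sum_{j\ \rm far}\zeta_jc_j$. Then

$$\tilde H=H_B+H_{\rm lb}+\sqrt{\Theta'}\,(b^\dagger a+a^\dagger b')+R .$$

Every coupling left in $R$ is at most $\max(x_j,y_j)$. Thus $R$ is a sum of four operators of norm at most $\Sigma$, each changing $Q$ by $\pm1$.

Next we remove the mode $a$ from $H_{\rm lb}$. Let $\Gamma_1=a+a^\dagger$ and $\Gamma_2=i(a-a^\dagger)$. Let $h$ be the average of $H_{\rm lb}$ under conjugation by $1,\Gamma_1,\Gamma_2,\Gamma_1\Gamma_2$. With $n_a=a^\dagger a$,

$$h=\tfrac12\big[aH_{\rm lb}a^\dagger+a^\dagger H_{\rm lb}a+n_aH_{\rm lb}n_a+(1-n_a)H_{\rm lb}(1-n_a)\big].$$

This operator is Hermitian, conserves particle number, and commutes with $a$ and with the bath. Since $\|[H_{\rm lb},\Gamma_i]\|\le2w$, we have $\|H_{\rm lb}-h\|\le2w$.

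Now conjugate by $\rho^{-Q}$ with $\rho=\Theta'^{1/6}\ge1$. This is the standard balancing of a perturbed Jordan block [16]. A term that raises $Q$ by $k$ is multiplied by $\rho^{-k}$. Hence $\tilde H$ is similar to

$$h+\rho^2H_*+R',\qquad H_*=b^\dagger a+a^\dagger b'+Tb'^\dagger b,\qquad\|R'\|\le C\rho,\tag{6}$$

where $C$ depends only on $\|H_B\|$, $w$ and $\Sigma$. The operator $H_*$ acts on the bath and on $a$, while $h$ acts on the other $L-1$ modes.

Put $T$ in triangular form. For each eigenvalue $t\ne0$ of $T$, the operator $H_*$ describes free fermions on the directed cycle $b'\to a\to b\to b'$. The one-particle energies are the three cube roots $z_i$ of $t$, so the eight many-body energies are $0$, $z_i$, $-z_i$ and $0$. At most one $z_i$ is real. Therefore at least half of the eigenvalues of $H_*$ are non-real.

Let $2v$ be the smallest nonzero $|\mathrm{Im}\,z|$ in the spectrum of $H_*$. The resolvent of $H_*$ is bounded on the lines $\mathrm{Im}\,z=\pm v$, by a constant $C'$ depending only on $T$. Because $h$ is Hermitian and commutes with $H_*$,

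$$\|(z-h-\rho^2H_*)^{-1}\|\le C'\rho^{-2}\qquad\text{for }\mathrm{Im}\,z=\pm v\rho^2 .$$

If $\rho>CC'$, no eigenvalue crosses these lines while $R'$ is switched on linearly. So at least half of the eigenvalues have $|\mathrm{Im}\,E|>v\rho^2\ge v(\Theta/2)^{1/3}$.

The argument also applies within the $N$-particle sector. There, an eigenvalue of $H_*$ with $k$ particles is counted $\binom{L-1}{N-k}$ times. For $N=L/2+O(1)$ these multiplicities agree up to factors $1+o(1)$. ∎

### B. The critical tilt

Ref. [6] declares a level complex once $|\mathrm{Im}\,E|$ exceeds a fixed tolerance $\tau>0$. Accordingly, let $g_c$ be the infimum of the tilts at which some level does so. Theorem 1 gives the following at once.

**Corollary 1.** Suppose $T$ is invertible. Put $\Theta_1=\max(\Theta_0,(\tau/c)^3)$, and assume $Z\le\Theta_1$. Then

$$\log\tau^2\le Mg_c+\log Z\le\log\Theta_1 .\tag{7}$$

Thus $Mg_c=-\log\sum_jx_jy_j+O(1)$. For Eq. (3), with any $\lambda>0$,

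$$\boxed{\;g_c=\frac1\lambda-\frac{\log L}{L+1}+O\!\left(\frac1L\right).\;}\tag{8}$$

The lower bound in Eq. (7) applies to every level, and so to every energy density. By the upper end of the same window, at least half of all levels have become complex.

The finite-size term in Eq. (8) equals $0.27$, $0.24$ and $0.22$ for the sizes $L=5,7,9$ used in Ref. [6]. These values are comparable to $\frac12\log2\approx0.35$, which may explain why Eq. (1) appeared to fit.

### C. Exactly real spectrum below the transition

Theorem 1 still allows exponentially small imaginary parts for $g<1/\lambda$. Level spacings are also exponentially small, so an avalanche could in principle occur on that scale. Our second theorem excludes this at strong disorder.

Take $H_{\rm lb}=\sum_ju_jn_j$, with $u_j$ independent and uniform on $[-w,w]$. Let $H_B$ have simple spectrum with smallest gap $\gamma$. Assume that, for some $\kappa>\log2$,

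$$x_j\le\mathcal Ge^{-\kappa j},\qquad y_j\le\mathcal Ge^{-\kappa(M-j)}.$$

Let $g_1\ge0$ and $\Lambda$ satisfy

$$\max_j\theta_j(g_1)\le\mathcal G^2e^{-2\Lambda},\qquad\Lambda\ge\sqrt L\,\log^2L.\tag{9}$$

For Eq. (3), this allows any $\lambda<1/\log2$, with $\kappa=1/\lambda$ and $g_1=1/\lambda-2L^{-1/2}\log^2L$.

**Theorem 2.** There are $\delta_0,c>0$, depending only on $\kappa$ and $L_b$, with the following property. Suppose $\delta:=\mathcal G/w\le\delta_0$ and $\gamma\ge\mathcal G\delta^{1/8}$. For any $K>0$ and all sufficiently large $L$, there is an event $\mathcal E$ of probability at least $1-\delta^c$ such that:

(a) On $\mathcal E$, all eigenvalues satisfy $|\mathrm{Im}\,E|\le we^{-KL}$, simultaneously for all $g\in[0,g_1]$.

(b) For each $g\in[0,g_1]$, the probability that $\mathcal E$ occurs and the spectrum of $H(g)$ fails to be real and simple is at most $e^{-KL}$.

For the couplings (3) and a fixed $g<1/\lambda$, the following also holds, with constants that may depend on $g$:

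(c) With probability at least $1-\delta^c-e^{-KL}$, every normalized right eigenvector of $H(g)$ has Shannon entropy in the occupation basis bounded independently of $L$. Consequently its entanglement entropy is bounded, and its inverse participation ratio is bounded away from zero.

For any fixed bath with simple spectrum and any fixed $\mathcal G$, the hypotheses hold once $w$ is large.

Theorems 1 and 2 together give a sharp transition in the model of Ref. [6]. With high probability, the fraction of non-real eigenvalues is exactly zero at a given $g\le1/\lambda-2L^{-1/2}\log^2L$. It is at least one half at $g\ge1/\lambda$. The three diagnostics of Ref. [6] are entanglement, participation ratio and complex fraction. All three remain localized in the interval $1/\lambda-\frac12\log2<g<1/\lambda$.

The condition $\lambda<1/\log2$ is the usual stability condition for a bath that can grow at both ends. It includes the three values of $\lambda$ simulated in Ref. [6], although we have not computed how large $w$ must be.

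The proof is in the appendices. Its main idea is that an l-bit at distance $d$ from the bath shifts other transition frequencies by only about $e^{-2\kappa d}$. At resolution $\omega$, one transition therefore has about $\omega^{-\log2/\kappa}$ distinct frequencies across all many-body states. For $\kappa>\log2$ these occupy a set of small measure, which a random $u_j$ is likely to miss.

## IV. Distribution of the Critical Tilt

Ref. [6] replaces the decay factor $e^{-1/\lambda}$ by independent variables $\chi_i$, uniform on $[0,1]$. On a ring there are two natural ways to do this, and Eq. (7) settles both. We keep $H_B$ (with $T$ invertible), $w$ and $\tau$ fixed.

**Corollary 2.** Let $x_j=\mathcal G\chi_1\cdots\chi_j$.

(a) If there is one factor per bond, $y_j=\mathcal G\chi_{j+1}\cdots\chi_M$, then uniformly in $g\ge 0$,

$$\mathbb P(g_c\le g)=1-e^{-X}\sum_{k=0}^{L}\frac{X^k}{k!}+o(1),\qquad X=Mg+\log L.\tag{10}$$

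In particular, $\sqrt L\,(g_c-1)$ converges in distribution to a standard normal variable $\mathcal N$.

(b) If $y_j=\mathcal G\chi'_1\cdots\chi'_{M-j}$ with an independent sequence $\chi'$, then

$$\sqrt L\,(g_c-1)\;\Rightarrow\;\frac{\mathcal N-|\mathbf N_3|}{\sqrt2},\tag{11}$$

where $\mathbf N_3$ is a standard Gaussian vector in $\mathbb R^3$, independent of $\mathcal N$.

*Proof.* In both cases $\mathbb E\,\Sigma^2\le2\mathcal G^2\sum_j3^{-j}\le\mathcal G^2$, and $Z\to0$ in probability. By Eq. (7), $Mg_c+\log Z$ is therefore bounded in probability. Put $\Phi_j=-\sum_{i\le j}\log\chi_i$, a sum of $j$ independent unit exponentials.

In case (a), $Z=L\mathcal G^2e^{-\Phi_M}$. The variable $\Phi_M$ has the Gamma distribution function shown in Eq. (10). Its density is $O(L^{-1/2})$, so a shift bounded in probability changes the distribution function by $o(1)$. The central limit theorem gives the Gaussian limit.

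In case (b), $-\log Z=\min_j(\Phi_j+\Phi'_{M-j})+O(\log L)$. By Donsker's theorem,

$$\sqrt L\,(g_c-1)\Rightarrow\min_{0\le t\le1}\,[B(t)+B'(1-t)],$$

with independent standard Brownian motions $B$ and $B'$. Set $\tilde B(t)=B'(1)-B'(1-t)$ and $W=(\tilde B-B)/\sqrt2$. The minimum equals

$$\tfrac12\big[B(1)+\tilde B(1)\big]-\tfrac1{\sqrt2}\big[2\max_{t\le1}W(t)-W(1)\big].$$

The two brackets are independent, and the first is normal with variance $2$. Pitman's theorem [17] states that the second has the law of $|\mathbf N_3|$. ∎

The criterion of Ref. [6], with no fitted offset, gives $g_c\approx M^{-1}\max_j[\Phi_j-(j-1)\frac12\log2]$. This concentrates at $1-\frac12\log2$, whereas both laws above concentrate at $1$.

## V. Conclusion and Discussion

In the non-Hermitian avalanche model, the real–complex transition occurs when the total amplitude for circling the ring is of order one. The level spacing does not enter, and the critical tilt measures $1/\lambda$ with no entropic correction. At strong disorder, the phase below the transition has an exactly real spectrum and localized eigenstates, at all energies and at finite particle density.

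Three questions remain open.

First, our theorems concern the model (2), on which the avalanche interpretation in Ref. [6] was based. They do not cover the microscopic nearest-neighbor chain, where the bath also couples to products of several l-bit operators.

Second, we have not located the very first exceptional point at zero tolerance. Two levels may cross at a smaller tilt and become complex briefly. On the event $\mathcal E$, Theorem 2 shows that such episodes have imaginary parts below $we^{-KL}$, and by Fubini's theorem they occupy a set of tilts of expected measure at most $g_1e^{-KL}$. Since $K$ is arbitrary, they do not constitute a transition.

Third, for $\lambda\ge1/\log2$ or weak disorder only Theorem 1 applies. A Hermitian avalanche may then occur, and the spectrum may be non-real with exponentially small imaginary parts at $g<1/\lambda$.

## Appendix A: Diagonalization by iterated similarity transformations

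We use a Newton iteration of KAM type, as in the Hermitian works [13,14,18]. The weights on sets of sites follow Pöschel [19]. Our norm also measures the dependence on l-bits that a transition does not flip.

Fix $s\in[\frac12,1)$ with $s\kappa>\log2$. Constants $C$ depend only on $\kappa$, $s$ and $L_b$, and constants $C_K$ also on $K$. We take $\delta$ small in terms of $\kappa,s,L_b$, and then $L$ large. Energies are in units of $w$. Thus $u_j\in[-1,1]$, and the bath levels $e_\mu$, $\mu=1,\dots,D=2^{L_b}$, have smallest gap $\gamma'\ge\delta^{9/8}$.

### 1. Norms

Use Lemma 1 with $\zeta_j=\mathcal Ge^{-\Lambda}$ for all $g\in[0,g_1]$. Define

$$d_j=\min(j,M-j),\qquad\ell_j=\min(\kappa d_j,\Lambda),\qquad\ell(S)=\sum_{j\in S}\ell_j .$$

Then $m_j\le\mathcal Ge^{-\ell_j}$. Also put

$$s_0=\frac{1+s}2,\qquad s_k=s+\frac{s_0-s}{k+1},\qquad\nu=e^{-(1-s_0)\Lambda/2}.$$

On the parameter set $\Omega_0=[-1,1]^L\times[0,g_1]$ we use the metric

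$$\mathrm{dist}\big((u,g),(u',g')\big)=\sum_i|u_i-u_i'|+\nu\,\mathbf 1_{g\ne g'}.$$

Order the bath first in the Jordan–Wigner representation, so that $c_j=\Pi\otimes\hat c_j$ with $\Pi$ the bath parity. Let $X_j=\hat c_j+\hat c_j^\dagger$. Then $\hat c_j^\dagger=X_j(1-n_j)$ and $\hat c_j=X_jn_j$. Write $X_S$ for the ordered product over $j\in S$, and $n^S$ for the configuration $n$ flipped on $S$.

Every operator has a unique expansion $A=\sum_SX_SA_S(n)$, where $A_S(n)$ is a $D\times D$ matrix in the eigenbasis of $H_B$. Products obey

$$(AB)_{S''}(n)=\sum_{S\triangle S'=S''}\pm A_S(n^{S'})B_{S'}(n),\tag{A1}$$

with signs independent of $n$.

Let $|\cdot|$ be the largest absolute row sum of a matrix. For operators depending on parameters in a set $\Omega\subset\Omega_0$, and for $0<\sigma<1$, define

$$\langle f\rangle_{S,\sigma}=\sup|f|+\mathrm{Lip}\,f+\max_{j\notin S}e^{2\sigma\ell_j}\sup|f(n^{\{j\}})-f(n)|,$$

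$$\|A\|_\sigma=\sum_Se^{\sigma\ell(S)}\langle A_S\rangle_{S,\sigma}.$$

The suprema run over $n$ and $\Omega$. The term $\mathrm{Lip}\,f$ is the Lipschitz constant on $\Omega$, maximized over $n$. This norm increases with $\sigma$ and bounds the operator norm up to a factor $\sqrt D$.

**Lemma 2.** $\|AB\|_\sigma\le3\|A\|_\sigma\|B\|_\sigma$.

*Proof.* Consider one term of Eq. (A1). Its supremum, its Lipschitz constant and its differences at sites $j\notin S\cup S'$ obey the product rule. Together they contribute at most $\langle A_S\rangle\langle B_{S'}\rangle$, and $\ell(S'')\le\ell(S)+\ell(S')$.

The only other sites outside $S''$ are those in $S\cap S'$. At such a site the difference is at most $2\sup|A_S|\sup|B_{S'}|$, and $\ell(S'')+2\ell_j\le\ell(S)+\ell(S')$. Summing over $S$ and $S'$ proves the claim. ∎

Let $V_0$ be the coupling part of Eq. (5). It has components only for $S=\{j\}$. Each is independent of $u$ and of $n_i$ for $i\ne j$. Each has size at most $C\delta e^{-\ell_j}$ and varies with $g$ by at most $C\delta e^{-\Lambda}$. Therefore

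$$\|V_0\|_{s_0}\le C\delta\sum_j\big(e^{-(1-s_0)\ell_j}+\nu\big)\le C_0\delta=:\varepsilon_0,$$

with $C_0$ independent of $L$.

### 2. The iteration

Set

$$\varepsilon_1=\varepsilon_0^{7/4},\qquad\varepsilon_{k+1}=\varepsilon_k^{5/4}\ \ (k\ge1),\qquad\eta_k=\varepsilon_k^{1/10},$$

$$t_k=\log(1/\varepsilon_k),\qquad W_k=\frac{t_k}{s_k-s_{k+1}}\le C(k+1)^2t_k .$$

For small $\delta$ we have $\varepsilon_1^{2/3}=\varepsilon_0^{7/6}\le\gamma'$.

We construct decreasing sets $\Omega_k$ on which $\tilde H$ is similar to $\mathcal D_k+V_k$. Here $\mathcal D_k$ is real and diagonal, with entries

$$e_\mu+\sum_ju_jn_j+\phi_{k,\mu}(n).$$

The induction hypothesis is

$$\|V_k\|_{s_k}\le\varepsilon_k,\qquad\|\phi_k\|_{s_k}\le\sum_{1\le i<k}\varepsilon_i\le\min\Big(\frac18,\frac{\gamma'}4\Big).\tag{A2}$$

It holds for $k=0$ with $\phi_0=0$.

The transition $(\mu,n)\to(\mu',n^S)$ has energy denominator

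$$\Delta=e_{\mu'}-e_\mu+\sum_{j\in S}(1-2n_j)u_j+\phi_{k,\mu'}(n^S)-\phi_{k,\mu}(n).\tag{A3}$$

Let $\Omega_{k+1}$ be the subset of $\Omega_k$ on which $|\Delta|\ge\eta_k$ for all $\mu,\mu',n$ and all nonempty $S$ with $\ell(S)\le W_k$. There are two kinds of denominator to estimate on this set.

* If $S\ne\emptyset$ and $\ell(S)\le W_k$, then $\Delta$ has Lipschitz constant at most $2$. It depends on $n_j$, $j\notin S$, only through $\phi_k$. Hence $\langle1/\Delta\rangle_{S,s_k}\le4\eta_k^{-2}$.
* If $S=\emptyset$ and $\mu\ne\mu'$, then $|\Delta|\ge\gamma'/2$ by Eq. (A2). All dependence on $n$ and on the parameters comes from $\phi_k$. Hence $\langle1/\Delta\rangle_{\emptyset,s_k}\le4/\gamma'$.

Split $V_k=V^{\rm d}+V^<+V^>$. The part $V^{\rm d}$ is diagonal, $V^>$ contains the components with $\ell(S)>W_k$, and $V^<$ is the rest. The choice of $W_k$ gives $\|V^>\|_{s_{k+1}}\le\varepsilon_k^2$.

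Define $A_k$ by dividing each entry of $V^<$ by its denominator, so that $[\mathcal D_k,A_k]=V^<$. Since $V_0$ has no $S=\emptyset$ component,

$$\|A_0\|_{s_0}\le C\varepsilon_0^{4/5}.$$

For $k\ge1$ we use $1/\gamma'\le\varepsilon_k^{-2/3}$ and obtain

$$\|A_k\|_{s_k}\le C\varepsilon_k^{1/3}.$$

By Lemma 2, $1+A_k$ is invertible through its Neumann series. Direct multiplication gives

$$(1+A_k)(\mathcal D_k+V_k)(1+A_k)^{-1}=\mathcal D_{k+1}+V_{k+1},$$

$$\mathcal D_{k+1}=\mathcal D_k+V^{\rm d},\qquad V_{k+1}=\big(V^>+A_kV_k-V^{\rm d}A_k\big)(1+A_k)^{-1}.$$

Thus $\|V_1\|_{s_1}\le C\varepsilon_0^{9/5}\le\varepsilon_1$, and $\|V_{k+1}\|_{s_{k+1}}\le C\varepsilon_k^{4/3}\le\varepsilon_{k+1}$ for $k\ge1$. Also $V^{\rm d}=0$ at $k=0$, and $\|V^{\rm d}\|_{s_k}\le\varepsilon_k$ afterwards. This proves Eq. (A2) at step $k+1$. All matrices constructed are real.

On $\Omega_\infty=\bigcap_k\Omega_k$, the product $\mathcal U=\lim_k(1+A_k)\cdots(1+A_0)$ converges, and

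$$\mathcal U\tilde H\mathcal U^{-1}=\mathcal D_\infty,\qquad\|\mathcal U^{-1}-1\|_s\le C\delta^{1/3}.\tag{A4}$$

The spectrum is therefore real. It is also simple. For large $k$, every $S$ has $\ell(S)\le W_k$, so all gaps of $\mathcal D_k$ are at least $\eta_k$. Later steps move each entry by at most $2\varepsilon_k\ll\eta_k$.

## Appendix B: Probability of resonances

Let $\mathcal B_k$ be the set of $u$ for which $(u,g)\in\Omega_k\setminus\Omega_{k+1}$ for some $g\in[0,g_1]$. All functions in Appendix A are continuous in the usual topology, so each $\Omega_k$ is compact. Hence $\mathcal B_k$ is a countable union of compact sets and is measurable.

**Counting transitions.** Put $N(W)=\sum_{\ell(S)\le W}2^{|S|}$. For any $z>0$,

$$N(W)\le e^{zW}\prod_j(1+2e^{-z\ell_j})\le\exp\Big(zW+\frac4{z\kappa}+2Le^{-z\Lambda}\Big).$$

Choosing $z=W^{-1/2}+(\log L)/\Lambda$ gives, for $W\ge1$,

$$\log N(W)\le C\sqrt W+\frac{W\log L}{\Lambda}.\tag{B1}$$

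**Counting frequencies.** Let $\beta=1-\log2/(s\kappa)>0$ and $\omega=\max(\eta_k,\nu)$.

**Lemma 3.** $\mathbb P(\mathcal B_k)\le C\,N(W_k)\,\omega^\beta$.

*Proof.* Let $J=\{j:e^{-2s\ell_j}>\omega\}$. Since $\omega>e^{-2s\Lambda}$, every $j\in J$ has $d_j<\log(1/\omega)/(2s\kappa)$. At most two sites share a value of $d_j$. Therefore

$$2^{|J|}\le\omega^{\beta-1},\qquad\sum_{j\notin J}e^{-2s\ell_j}\le C\omega+Le^{-2s\Lambda}\le C\omega .$$

Group the denominators into classes by fixing $S$, $\mu$, $\mu'$ and the occupations on $S\cup J$. There are at most $D^2N(W_k)\,\omega^{\beta-1}$ classes.

Fix a class, choose $j\in S$, and fix all $u_i$ with $i\ne j$. Suppose that $(u_j,g,n)$ and $(u_j',g',n')$ both belong to this class, lie in $\Omega_k$, and have $|\Delta|<\eta_k$. Subtract the two instances of Eq. (A3). Changing $n$ into $n'$ one site at a time, and using Eq. (A2), gives

$$|u_j-u_j'|\le2\eta_k+\tfrac14\big(|u_j-u_j'|+\nu+C\omega\big).$$

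So the resonant values of $u_j$ form a set of diameter at most $C\omega$. Each class has probability at most $C\omega$, and summing over classes proves the lemma. ∎

**Proof of Theorem 2(a).** Let $k_*$ be the first index with $\eta_k<e^{-(K+2)L}$, and let $\mathcal E$ be the complement of $\bigcup_{k<k_*}\mathcal B_k$. For $k<k_*$ we have $t_k\le C_KL$. Since $t_k\ge(5/4)^kt_0$, we also have $k+1\le C_K\log L$.

If $\eta_k\ge\nu$, Eq. (B1) gives

$$\frac{\log N(W_k)}{t_k}\le\frac{C(k+1)}{\sqrt{t_k}}+\frac{C_K\log^3L}{\Lambda}\le\frac{\beta}{20}.$$

Here the first term is at most $C/\sqrt{t_0}$, which is small with $\delta$, and the second vanishes as $L\to\infty$. Lemma 3 yields $\mathbb P(\mathcal B_k)\le C\varepsilon_k^{\beta/20}$.

If $\eta_k<\nu$, Eqs. (B1) and (9) give

$$\log N(W_k)\le C_K\sqrt L\log L+\frac{C_KL\log^3L}{\Lambda}\le\frac{C_K\Lambda}{\log L}.$$

Lemma 3 then yields $\mathbb P(\mathcal B_k)\le\nu^{\beta/2}$ for large $L$.

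Adding the two contributions,

$$1-\mathbb P(\mathcal E)\le C\varepsilon_0^{\beta/20}+C_K\,\nu^{\beta/2}\log L\le\delta^{\beta/40}.$$

On $\mathcal E$, we have $(u,g)\in\Omega_{k_*}$ for every $g\in[0,g_1]$. There $\tilde H$ is similar to a real diagonal matrix plus an operator of norm at most $\sqrt D\,\varepsilon_{k_*}\le e^{-KL}$. This bounds all imaginary parts. ∎

**Proof of Theorem 2(b).** Fix $g$ and consider $k\ge k_*$. There are at most $D^24^L$ denominators. Repeat the diameter argument of Lemma 3 with $g$ and $n$ held fixed. It shows that each denominator with $S\neq\emptyset$ is resonant on $\Omega_k$ with probability at most $C\eta_k$. Hence

$$\mathbb P\big(\mathcal E\text{ occurs and }(u,g)\notin\Omega_\infty\big)\le C4^L\sum_{k\ge k_*}\eta_k\le e^{-KL}.$$

On $\Omega_\infty$ the spectrum is real and simple by Appendix A. ∎

## Appendix C: Eigenvectors in the original gauge

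We now prove Theorem 2(c). Take the couplings (3), with $\kappa=1/\lambda$, $g_1=g$ and $\Lambda=M(\kappa-g)/2$. Equation (9) holds for large $L$. We have $m_j=\mathcal Ge^{-\ell_j}$, and the definition of $r_j$ gives

$$|\log r_j|=\ell_j-(\kappa-g)d_j .$$

Put $\kappa'=(\kappa-g)/2$, and choose $s$ so close to $1$ that $(1-s)\kappa\le\kappa'$. Since $\ell_j\le\kappa d_j$,

$$s\ell_j-|\log r_j|\ge\kappa'd_j.\tag{C1}$$

On $\Omega_\infty$, the right eigenvectors of $H(g)$ are multiples of $\mathcal R^{-1}\mathcal U^{-1}|\mu,n\rangle$. Multiply this vector by $\prod_jr_j^{n_j}$. Its component with l-bit configuration $n^S$ then differs from that of $\mathcal U^{-1}|\mu,n\rangle$ by a factor at most $\prod_{j\in S}e^{|\log r_j|}$.

Write $d(S)=\sum_{j\in S}d_j$. By Eqs. (A4) and (C1), the eigenvector has the form

$$|\mu,n\rangle+\sum_S\psi_S,\qquad\sum_Se^{\kappa'd(S)}\|\psi_S\|\le C\delta^{1/3},$$

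where $\psi_S$ has l-bit configuration $n^S$.

After normalization, let $P(S)$ be the probability of the configuration $n^S$. The last bound gives $\sum_SP(S)\,d(S)\le C$. By Gibbs' inequality,

$$-\sum_SP(S)\log P(S)\le\sum_SP(S)\,d(S)+\sum_j\log(1+e^{-d_j})\le C .$$

The bath occupations add at most $\log D$, so the Shannon entropy in the occupation basis is bounded independently of $L$.

The entropy of a reduced density matrix is at most that of its diagonal. The same constant therefore bounds the entanglement entropy across any cut. By Jensen's inequality, the inverse participation ratio is at least the exponential of minus the Shannon entropy. ∎
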